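\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dto}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{\bf Permutation-invariant limit theorems under Diophantine conditions of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aistleitner, Berkes and Tichy proved that a Diophantine condition of infinite order on $(n_k)$ makes $f(n_kx)$ obey the central limit theorem in every order of its terms. We show that the order cannot be taken finite in general, but that it can once the $n_k$ lie in a suitable Bohr set of infinite rank, such as the integers with small digits in a fixed base. These sets can have $X^{1-\eps}$ elements up to $X$. Inside them, $\cos 2\pi n_kx$ satisfies the CLT after every permutation if and only if $n_k\pm n_l=m$ has a bounded number of solutions, and a fourth moment theorem holds. No gap condition and no bound on higher moments is needed. In a related class, a condition of order $16$ gives the permutation-invariant CLT and LIL for all functions of bounded variation, and the Chung--Smirnov law for the discrepancy. Explicit examples of polynomial growth follow: for instance, any Sidon sequence, written in binary and read in base $1000$, satisfies the permutation-invariant CLT.
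\end{abstract}

\section{Introduction}

Throughout, $(n_k)_{k\ge1}$ is an increasing sequence of positive integers, $[0,1]$ carries Lebesgue measure, $\|\cdot\|$ is the $L^2$ norm, and $f$ is a real function with
\begin{equation}\label{f}
f(x+1)=f(x),\qquad \int_0^1f(x)\,dx=0,\qquad \operatorname{Var}_{[0,1]}f<\infty .
\end{equation}
Under Hadamard's condition $n_{k+1}/n_k\ge q>1$, the system $\cos2\pi n_kx$ satisfies the central limit theorem (Salem and Zygmund \cite{SZ}) and the law of the iterated logarithm (Erd\H os and G\'al \cite{EG}). The CLT survives under Erd\H os's weaker gap condition \cite{Er}, and it holds for certain random sequences with very small gaps (Berkes \cite{Be}). See \cite{survey} for a survey.

For independent, identically distributed variables the order of the terms is irrelevant. Fukuyama \cite{Fu} discovered that for $f(n_kx)$ it matters. Aistleitner, Berkes and Tichy then characterized permutation-invariance for Hadamard sequences by a two-term Diophantine condition \cite{perm}, and established it for Hardy--Littlewood--P\'olya sequences \cite{HLP}. In \cite{ABT} they showed that no gap condition $n_{k+1}/n_k\ge1+\eps_k$ with $\eps_k\to0$ guarantees
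\begin{equation}\label{clt}
N^{-1/2}\sum_{k=1}^N\cos2\pi n_{\sigma(k)}x\dto\mathcal N(0,1/2)
\quad\text{for every permutation $\sigma$ of $\mathbb N$},
\end{equation}
and they proposed an arithmetic substitute. For an integer $h\ge2$, consider

\medskip\noindent
{\bf Condition $\mathbf A_h$.} For all large $N$, the equation
$$a_1n_{k_1}+\dots+a_rn_{k_r}=0,\qquad 2\le r\le h,\quad 0<|a_i|\le N^h,$$
has no solution in integers $a_i$ and distinct indices $k_i$ with $\max k_i>N$.

\medskip\noindent
It is proved in \cite{ABT} that this condition, with $h$ replaced by a sequence $\omega_N\to\infty$, implies the permutation-invariant CLT for every $f$ as in (\ref f). It also implies the LIL if $\omega_N\ge(\log N)^\alpha$. That paper shows that several familiar conditions of finite order are insufficient. It has no concrete subexponential example of its own condition, and it asks whether permutation-invariance is possible at polynomial growth.

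The method of moments cannot decide the last question. If $n_N\le N^C$, then $\sum_{k\le N}\cos2\pi n_kx\ge N/2$ on an interval of length $\gg N^{-C}$, so the normalized absolute moments of order greater than $2C$ diverge. (Similarly, for the local statistics of $(k^dx)$ only finitely many correlations are accessible; see \cite{LRT}.) One therefore needs a way of obtaining a Gaussian limit from finitely many moments. Our first result shows that the absence of short linear relations does not provide one.

\begin{theorem}\label{t1}
Let $h\ge2$ and $\eps_k\to0$. There is a sequence $(n_k)$ which satisfies $\mathbf A_h$ and $n_{k+1}/n_k\ge1+\eps_k$ for $k\ge k_0$, and for which (\ref{clt}) is false.
\end{theorem}

The missing ingredient is a condition of Diophantine approximation. Let $\langle t\rangle$ be the distance from $t$ to $\Z$. Call $\Theta\subset\R$ \emph{$c$-separating} if for every integer $m\ne0$ there is $\theta\in\Theta$ with $\langle m\theta\rangle\ge c$. For example, $\{Q^{-j}:j\ge1\}$ is $(2Q)^{-1}$-separating for each integer $Q\ge2$.

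\medskip\noindent
{\bf Condition $\mathbf S(\delta)$.} For some $c>0$ and some $c$-separating set $\Theta$,
$$\langle n_k\theta\rangle\le\delta\qquad\text{for all }k\ge1,\ \theta\in\Theta .$$

\noindent
This holds whenever the base $Q$ digits of all $n_k$ are at most $\delta(Q-1)$. For large $Q$ there are $\gg X^{1-\eps}$ such integers up to $X$, so the condition imposes no lacunarity. The following is our main result.

\begin{theorem}\label{t2}
Let $(n_k)$ satisfy $\mathbf S(1/900)$. The following are equivalent.
\begin{itemize}
\item[(i)] The number of solutions $(k,l)$ of $n_k\pm n_l=m$ is bounded uniformly in $m\ge1$.
\item[(ii)] The permutation-invariant CLT (\ref{clt}) holds.
\item[(iii)] For every real array $(a_{N,k})$ with finite rows such that
\begin{equation}\label{array}
\sum_ka_{N,k}^2=1,\qquad \max_k|a_{N,k}|\to0,
\end{equation}
and for all phases $\varphi_{N,k}$, we have $\sum_ka_{N,k}\cos(2\pi n_kx+\varphi_{N,k})\dto\mathcal N(0,1/2)$.
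\end{itemize}
The implication (ii)$\Rightarrow$(i) holds for every sequence.
\end{theorem}

Condition (i) controls no moment beyond the fourth, and $\delta=1/900$ is a fixed number that need not tend to $0$. For a single array, (i) can be replaced by convergence of the fourth moment. This gives a trigonometric counterpart of the theorems of de Jong \cite{dJ} and Nualart and Peccati \cite{NP}; a multiplicative one is due to Soundararajan and Xu \cite{SX}.

\begin{theorem}\label{t3}
Let $(n_k)$ satisfy $\mathbf S(1/900)$, let $a_{N,k}\ge0$ be an array as in (\ref{array}), and put $F_N=\sum_ka_{N,k}\cos2\pi n_kx$. If $\int_0^1F_N^4\,dx\to3/4$, then $F_N\dto\mathcal N(0,1/2)$.
\end{theorem}

For general $f$ and for almost everywhere results we let $\delta$ vary.

\medskip\noindent
{\bf Condition $\mathbf S^*$.} There is $K$ such that, for all small $\delta>0$, Condition $\mathbf S(\delta)$ holds with $c=\exp(-(\log1/\delta)^K)$.

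\begin{theorem}\label{t4}
Let $(n_k)$ satisfy $\mathbf S^*$ and $\mathbf A_{16}$. For every permutation $\sigma$ and every $f$ as in (\ref f),
$$N^{-1/2}\sum_{k=1}^Nf(n_{\sigma(k)}x)\dto\mathcal N(0,\|f\|^2),\qquad
\limsup_{N\to\infty}\frac{\sum_{k=1}^Nf(n_{\sigma(k)}x)}{\sqrt{2N\log\log N}}=\|f\|\quad\text{a.e.}$$
Moreover, the discrepancy $D_N$ of $n_{\sigma(1)}x,\dots,n_{\sigma(N)}x$ modulo $1$ satisfies
$$\limsup_{N\to\infty}\frac{ND_N}{\sqrt{2N\log\log N}}=\frac12\quad\text{a.e.}$$
\end{theorem}

These hypotheses are easy to meet deterministically. Let $\mathcal Z$ be the set of positive integers whose binary digits in the places $ji^3-i,\dots,ji^3-1$ vanish for all $i\ge5$ and $j\ge1$.

\begin{theorem}\label{t5}
(a) Let $(m_k)$ have property (i), as every Sidon ($B_2$) sequence does. Let $q\ge2$ and $Q>900(q-1)$ be integers. Write $m_k$ in base $q$ and let $n_k$ be the number with the same digits in base $Q$. Then $n_k\le m_k^{\log Q/\log q}$ and (\ref{clt}) holds.

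(b) Let $n_1=1$, and let $n_k$ be the least element of $\mathcal Z$ not of the form
$$(a_1n_{k_1}+\dots+a_{15}n_{k_{15}})/a,\qquad k_i<k,\quad |a_i|\le k^{16},\quad1\le a\le k^{16},$$
with integers $a,a_i$. Then $(n_k)$ grows polynomially and Theorem \ref{t4} applies to it.
\end{theorem}

Thus the question from \cite{ABT} is answered by explicit sequences. For instance, part (a) applied to Cilleruelo's Sidon sequence \cite{Ci} gives (\ref{clt}) with $n_k\ll k^{1+\sqrt2+\eps}$.

The proofs use the translates of a trigonometric sum, all of which have the same distribution. Condition $\mathbf S$ produces many translates that are close to the sum but separated from each other (Lemma \ref{l1}). This step adapts Chang's covering argument \cite{Ch} and the use of polynomial growth in Freiman-type theorems \cite{Sa}. For Theorem \ref{t2} we first pass to the limit in distribution, which discards the rare large values. We then show that the limit has all moments, and that its first non-Gaussian cumulant would have a norm strictly smaller than itself. Earlier instances of related ideas are the use of weak limits of characters to force normality (Foia\c s and Str\u atil\u a \cite{FS}) and the derivation of integrability from conditional variances (Bryc and Pluci\'nska \cite{BP}). For Theorem \ref{t4} we build a martingale from random translations. Theorem \ref{t1} rests on the non-Gaussian behavior of complete exponential sums; compare \cite{KS}.

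Our method does not reach $n_k=k^d$, $d\ge3$. We also do not know whether the hypotheses of Theorem \ref{t2} together with (i) imply the LIL. The constants $900$ and $16$ have not been optimized.

\section{Proofs}

We write $e(t)=e^{2\pi it}$, and $Z$ denotes a standard normal variable.

\subsection{Proof of Theorem \ref{t1}}

Fix a smooth $w:\R^h\to[0,1]$ supported in $(0,1)^h$ such that $\alpha=\int w$ satisfies $\int(w-w^2)<\alpha/8$. For a prime $p>h$ and $1\le t<p$, let $v(t)\in[0,p)^h$ be the vector of residues of $t,t^2,\dots,t^h$. By Vandermonde's determinant, any $h$ of these vectors are linearly independent modulo $p$, hence over $\mathbb Q$. Put $w_t=w(v(t)/p)$. Expanding $u\mapsto w(u)e(pu\cdot y)$ in a Fourier series on $[0,1]^h$ gives
$$W(y):=\sum_tw_t\,e(v(t)\cdot y)=\sum_{a\in\Z^h}\widehat w(a-py)\sum_te(a\cdot v(t)/p).$$
By Weil's bound \cite{We}, the inner sum has modulus at most $h\sqrt p$ unless $a\in p\Z^h$. As $\widehat w$ decays rapidly, $|W(y)|\le C\sqrt{\alpha p}$ whenever $y$ is at distance at least $p^{-1/2}$ from $\Z^h$, where $C=C(h,w)$. The same formula at $y=0$, for $w$ and for $w^2$, gives $\sum w_t\sim\alpha p$ and $\sum w_t(1-w_t)\le\alpha p/8$ for large $p$.

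Form a random set $\mathcal T$ by including each $t$ independently with probability $w_t$. Let $\mathcal E$ be the closed set of $y\in\R^h/\Z^h$ for which
$$\sum_{t\in\mathcal T}\cos2\pi v(t)\cdot y\ge z\sqrt{\alpha p}.$$
For fixed $z>C$, Bernstein's inequality shows that the expected measure of $\mathcal E$ is at most $e^{-4(z-C)^2}+o(1)$ as $p\to\infty$. Fix $z$ so large that $4e^{-4(z-C)^2}<\gamma:=\PP(Z/\sqrt2\ge z+1)$. By the inequalities of Markov and Chebyshev, for large $p$ we can choose $\mathcal T=\mathcal T_p$ with $|\mathcal T_p|\sim\alpha p$ such that $\mathcal E$ has measure less than $\gamma/2$.

By a \emph{block} we mean a set of integers $\{m\sum_{i=1}^hv_i(t)Q^{h-i}:t\in\mathcal T_p\}$. The law of $(mQ^{h-1}x,\dots,mx)$ modulo $1$ does not depend on $m$, and it tends to Haar measure as $Q\to\infty$. So for large $Q$, the cosine sum over the block is at least $z\sqrt{\alpha p}$ with probability less than $\gamma/2$. For large $Q$, consecutive elements of the block also have ratio at least $1+1/(2p)$.

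Take primes $p_j$ with $p_1+\dots+p_{j-1}=o(\sqrt{p_j})$. We build $(n_k)$ by appending single terms $m$ and blocks. Before the block belonging to $p_j$ we append at least one single term, and enough of them to have $\eps_k\le1/(2p_j)$ from then on. When a group (a single term or a block) is appended whose last index will be $M$, we take $m$ larger than $hM^h$ times every earlier term. For a block we also take $Q$ large, and in particular $Q>2hM^hp$.

A combination of at most $h$ members of a group, with nonzero coefficients bounded by $M^h$, is then a nonzero multiple of $m$. Earlier terms cannot cancel it. Hence $\mathbf A_h$ holds, and so does the gap condition.

Let $\sigma$ list the blocks in order, with the next unused single term inserted after each block. If $N$ is the position at which the $j$th block ends, then $N\sim\alpha p_j$, and $o(\sqrt N)$ terms precede that block. So for large $j$ the normalized sum in (\ref{clt}) is at least $z+1$ with probability less than $\gamma/2$. Under (\ref{clt}) this probability would tend to $\gamma$. \qed

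\subsection{Proof of Theorems \ref{t2} and \ref{t3}}

A \emph{vector} is a finitely supported function $b:\mathbb N\to\mathbb C$. We use the real inner product $(b,b')=\operatorname{Re}\sum b(n)\overline{b'(n)}$, and inequalities $|b|\le|b'|$ are meant coordinatewise. Put
$$S_b(x)=\sqrt2\operatorname{Re}\sum_nb(n)e(nx),\qquad(\tau_yb)(n)=e(ny)b(n).$$
Then $\int_0^1 S_bS_{b'}\,dx=(b,b')$ and $S_{\tau_yb}(x)=S_b(x+y)$.

\begin{lemma}\label{l1}
Let $\Theta$ be $c$-separating, let $0<\delta\le1/20$, and put $r=2\pi\delta$. Let $R\ge1$ be an integer, and let $b$ be a unit vector supported on $\{n:\langle n\theta\rangle\le\delta\text{ for all }\theta\in\Theta\}$ with
$$\max_n|b(n)|^2<\Big(\frac c{9R}\Big)^{8R}.$$
Put $d(y)=\|\tau_yb-b\|$. Then there are $y_1,\dots,y_R$ with $d(y_i)\le2r$ such that $d(\sum\epsilon_iy_i)>r$ for every nonzero $\epsilon\in\{0,\pm1\}^R$.
\end{lemma}

\begin{proof}
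The function $d$ on $\R/\Z$ is continuous, even and subadditive. The set $B=\{d\le r\}$ is a compact neighborhood of $0$ which contains $\Theta$ modulo $1$. Write $mB$ for its $m$-fold sumset. Given $y_1,\dots,y_j$, let $\Sigma$ be the set of their combinations with coefficients $0,\pm1$, and choose $y_{j+1}\in2B\setminus(B+\Sigma)$. If this is possible for all $j<R$, we are done.

Otherwise $2B\subset B+\Sigma$ at some stage. By induction $mB\subset B+(m-1)\Sigma$, so that
\begin{equation}\label{cover}
mB\text{ is covered by at most }(2m)^R\text{ translates of }B\qquad(m\ge1).
\end{equation}
Let $P=\lceil(8R/c)^2\rceil$. Since $c\le1/2$, we have $R\le\sqrt P/16$, and hence
$$(1+1/P)^{P^2}\ge2^P>(4P^2)^R .$$
By (\ref{cover}) there is $m\le P^2$ for which the measure of $(m+1)B$ is at most $1+1/P$ times that of $mB$. Let $\nu$ be the uniform distribution on $mB$. Translation by any $\theta\in\Theta$ changes its density by at most $2/P$ in $L^1$. Thus $|e(n\theta)-1|\,|\widehat\nu(n)|\le2/P$, and because $\Theta$ is $c$-separating,
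$$|\widehat\nu(n)|\le(2cP)^{-1}\le P^{-1/2}\qquad(n\ne0).$$

Let $Y,Y'$ be independent with law $\nu^{*5R}$. By (\ref{cover}), the support of this law is covered by $(10RP^2)^R\le P^{3R}$ translates of $B$. By Cauchy--Schwarz, $d(Y-Y')\le2r$ with probability at least $P^{-3R}$. The function $\phi(y)=\sum|b(n)|^2e(ny)$ has real part $1-d(y)^2/2$, which is at least $1/2$ when $d(y)\le2r$. Therefore
$$\tfrac14P^{-3R}\le\E|\phi(Y-Y')|^2=\sum_{n,n'}|b(n)|^2|b(n')|^2|\widehat\nu(n-n')|^{10R}\le\max_n|b(n)|^2+P^{-5R}.$$
This gives $\max|b(n)|^2\ge P^{-4R}\ge(c/(9R))^{8R}$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{l2}
Let $a^N$, $N\ge1$, be unit vectors supported on a sequence satisfying $\mathbf S(1/900)$, with $\max_n|a^N(n)|\to0$. Let $H_0$ be the real linear space of sequences of vectors $b=(b^N)$ such that $|b^N|\le C_b|a^N|$ for some constant $C_b$. Suppose that there is a constant $A$ such that, for all $M$ and all $b_1,\dots,b_M\in H_0$,
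\begin{equation}\label{Q}
\Big\|\sum_{i=1}^M\big(S_{b_i^N}^2-\|b_i^N\|^2\big)\Big\|^2\le A\sum_{i,l=1}^M(b_i^N,b_l^N)^2+o(1)\qquad(N\to\infty).
\end{equation}
Then $S_{a^N}\dto\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the limit process.} It suffices to prove convergence along each free ultrafilter $\mathcal U$ on $\mathbb N$. Put $(b,b')=\lim_{\mathcal U}(b^N,b'^N)$ on $H_0$. Let $H$ be the real Hilbert space obtained by factoring out null vectors and completing.

For $b_1,\dots,b_M\in H_0$, the joint laws of the $S_{b_i^N}$ are tight, so they converge along $\mathcal U$. By Kolmogorov's extension theorem, the limits are the finite-dimensional laws of a process $(\xi(b))_{b\in H_0}$, which is linear in $b$. By (\ref Q) with $M=1$, the fourth moments of $S_{b^N}$ are bounded. Hence $\E\xi(b)=0$ and $\E\xi(b)^2=\|b\|^2$, and $\xi$ extends to a linear isometry from $H$ into $L^2$. Two applications of Fatou's lemma give
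\begin{equation}\label{Q2}
\E\Big(\sum_{i=1}^M\big(\xi(b_i)^2-\|b_i\|^2\big)\Big)^2\le A\sum_{i,l=1}^M(b_i,b_l)^2\qquad(b_i\in H).
\end{equation}
We shall prove that every $\xi(b)$ is Gaussian.

\medskip
\emph{Step 2: a decomposition.} We claim that for each unit $b\in H_0$ there are $v,\eta_1,\eta_2,\ldots\in H$ and $s\in[1/250,1/70]$ such that
\begin{equation}\label{dec}
\xi(v+\eta_i)\stackrel{\mathcal D}=\xi(b),\qquad\eta_i\to0\text{ weakly},\qquad\|\eta_i\|\to s,\qquad\|v\|^2=1-s^2 .
\end{equation}
Apply Lemma \ref{l1} to $b^N/\|b^N\|$, with $r=2\pi/900$ and with $R=R_N\to\infty$ along $\mathcal U$. Put $b_i^N=\tau_{y_i}b^N$ when $y_i$ is defined, and $b_i^N=b^N$ otherwise. Then $b_i\in H_0$ is a unit vector, $\xi(b_i)$ has the law of $\xi(b)$, and
$$\|b_i-b\|\le2r,\qquad\|b_i-b_l\|\ge r\quad(i\ne l).$$
Pass to a subsequence with a weak limit $v$. Put $\eta_i=b_i-v$ and $s=(1-\|v\|^2)^{1/2}$. Then $\|\eta_i\|\to s$, and
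$$r^2\le\lim_i\lim_l\|\eta_i-\eta_l\|^2=2s^2,\qquad s^2+\|v-b\|^2=\lim_i\|b_i-b\|^2\le4r^2 .$$
This proves the claim. Moreover,
\begin{equation}\label{weak}
\xi(\eta_i)\to0\quad\text{and}\quad\xi(\eta_i)^2\to s^2\qquad\text{weakly in }L^2 .
\end{equation}
The first relation is clear. For the second, every subsequence has a further subsequence which, after relabeling, satisfies $|(\eta_i,\eta_l)|\le2^{-l}$ for $i<l$. Along it, the Ces\`aro means of $\xi(\eta_i)^2-\|\eta_i\|^2$ tend to $0$ in $L^2$ by (\ref{Q2}). This implies weak convergence.

\medskip
\emph{Step 3: the limit has all moments.} Let
$$\Psi(t)=\sup_{\|b\|\le1}\PP(|\xi(b)|>t).$$
By scaling and lower semicontinuity, the supremum may be restricted to unit vectors in $H_0$. By (\ref{Q2}), $\Psi(t)\ll t^{-4}$. Assuming $\Psi(t)\ll t^{-q}$ for some $q\ge4$, we show that $\Psi(t)\ll t^{-q-2}$.

Put $\eps=10^{-6}$. In (\ref{dec}) we have $\|v\|^4+s^4\le1-250^{-2}=\gamma(1-\eps)^4$, with an absolute constant $\gamma<1$. For $U\ge1$ let
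$$w(t)=t^q\min(t,U)^2,\qquad M_U=\sup_{t>0}w(t)\Psi(t)<\infty .$$
Since $w(\lambda t)\ge\lambda^4w(t)$ for $\lambda\ge1$, every $z\in H$ with $\|z\|\le1-\eps$ satisfies
\begin{equation}\label{scale}
w(t)\,\PP\big(|\xi(z)|>(1-\eps)t\big)\le M_U\|z\|^4(1-\eps)^{-4}.
\end{equation}
If $|\xi(v)+\xi(\eta_i)|>t$, then either one of the two summands exceeds $(1-\eps)t$ in modulus, or both exceed $\eps t$. The last event has probability at most
$$(\eps t)^{-2}\,\E\big(\xi(\eta_i)^2\,\mathbf 1\{|\xi(v)|>\eps t\}\big).$$
By (\ref{weak}), the limit of this expression is at most $(\eps t)^{-2}\Psi(\eps t)\ll t^{-q-2}$. Apply (\ref{scale}) to $v$ and to $\eta_i$, and let $i\to\infty$. We obtain
$$w(t)\,\PP(|\xi(b)|>t)\le\gamma M_U+C,$$
with $C$ independent of $b$, $t$ and $U$. Hence $M_U\le C/(1-\gamma)$, and we may let $U\to\infty$. It follows that $\xi$ is bounded from $H$ to $L^p$ for every $p<\infty$.

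\medskip
\emph{Step 4: the moments are Gaussian.} Let $\kappa_p(b_1,\dots,b_p)$ be $\E\,\xi(b_1)\cdots\xi(b_p)$ minus the same moment for a centered Gaussian process with the covariance of $\xi$. This is a bounded symmetric $p$-linear form, and it vanishes for $p\le2$. Suppose that $p\ge3$ is minimal with $\kappa_p\ne0$, and let $\Delta>0$ be the norm of $\kappa_p$. Banach's theorem \cite{Ba} states that the norm of a symmetric multilinear form on a real Hilbert space is its supremum on the diagonal. Thus
$$\Delta=\sup_{\|b\|=1}|\kappa_p(b,\dots,b)| .$$

Take a unit $b\in H_0$ and its decomposition (\ref{dec}). Put $j_0=\max(3,\lceil p/2\rceil)$. We claim that
\begin{equation}\label{weakj}
\xi(\eta_i)^j\to s^j\,\E Z^j\quad\text{weakly in }L^2\qquad(1\le j<j_0).
\end{equation}
For $j\le2$ this is (\ref{weak}). Otherwise $2j<p$, so the means and covariances of the variables $\xi(\eta_i)^j$ take their Gaussian values. In particular these covariances are $O(|(\eta_i,\eta_l)|)$, and the argument used for (\ref{weak}) applies again.

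By minimality, $\E\xi(v)^{p-j}=\|v\|^{p-j}\E Z^{p-j}$ for $j\ge1$. Also $(v,\eta_i)\to0$. So (\ref{weakj}) shows that $\kappa_p$, evaluated at $p-j$ copies of $v$ and $j$ copies of $\eta_i$, tends to $0$ for $1\le j<j_0$. Now expand the right side of
$$\kappa_p(b,\dots,b)=\kappa_p(v+\eta_i,\dots,v+\eta_i)$$
and let $i\to\infty$. Since $p\le2j_0$, $j_0\ge3$ and $s\le1/70$, we get
$$|\kappa_p(b,\dots,b)|\le\Delta\Big(\|v\|^p+\sum_{j\ge j_0}\binom pjs^j\Big)\le\Delta\big(1-s^2+(4s)^{j_0}\big)\le\Delta\Big(1-\frac6{70}s^2\Big).$$
As $s\ge1/250$, taking the supremum over $b$ gives $\Delta<\Delta$. Hence all $\kappa_p$ vanish and $\xi$ is Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Assume (i), with at most $g$ solutions for each $m$. Let $b_1,\dots,b_M$ be vectors supported on $\{n_k\}$, and put $u(n,n')=\sum_ib_i(n)b_i(n')$ and $u'(n,n')=\sum_ib_i(n)\overline{b_i(n')}$. Then
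$$\sum_i\big(S_{b_i}^2-\|b_i\|^2\big)=\operatorname{Re}\sum_{n,n'}u(n,n')e((n+n')x)+\sum_{n\ne n'}u'(n,n')e((n-n')x).$$
By Parseval and Cauchy--Schwarz, the squared norm of this function is at most
$$2g\sum_{n,n'}\big(|u(n,n')|^2+|u'(n,n')|^2\big)=4g\sum_{i,l}(b_i,b_l)^2 .$$
Thus (\ref Q) holds, and Lemma \ref{l2} gives (iii). Clearly (iii) implies (ii).

Suppose that (i) fails. Then, for a suitable sign and suitable $m\ge1$, there are arbitrarily many pairs $k>l$ with $n_k\pm n_l=m$, and these pairs may be taken to avoid any given finite set of indices. For each pair, with $m'=n_k\mp n_l$ and $x=2y$,
$$\cos2\pi n_kx+\cos2\pi n_lx=2\cos(2\pi my)\cos(2\pi m'y).$$
Different pairs give different $m'$. Given $M\ge2$, choose $M$ pairs one after another so that $m,m_1',\dots,m_M'$ satisfy no nontrivial linear relation with integer coefficients bounded by $M$. This is possible because each step excludes only $O_M(1)$ values. The chosen pairs are then disjoint.

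The cosine sum over these $2M$ indices has the same moments up to order $M$ as if $my,m_1'y,\dots,m_M'y$ were independent and uniform modulo $1$. After division by $\sqrt{2M}$, it therefore converges in law to the non-Gaussian variable $Z\cos2\pi U$, where $U$ is uniform and independent of $Z$. Define $\sigma$ by alternately listing the least unused index and such a set of $2M$ unused indices, with $M$ growing so fast that the earlier terms are negligible. Then (\ref{clt}) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Write $\sqrt2F_N=S_{a^N}$. For $b_1,\dots,b_4\in H_0$, the integral of $\prod_iS_{b_i^N}$ is a sum over the solutions of $\pm m_1\pm m_2\pm m_3\pm m_4=0$. The solutions whose terms cancel in pairs contribute the Gaussian mixed moment, with an error $O(\sum_ka_{N,k}^4)=o(1)$.

When all $b_i^N$ equal $a^N$, the remaining terms are nonnegative, and by hypothesis their sum is $o(1)$. By domination, their sum is $o(1)$ for all $b_i\in H_0$. Hence (\ref Q) holds with $A=2$, and Lemma \ref{l2} applies.
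\end{proof}

\subsection{Proof of Theorem \ref{t4}}

We first use Lemma \ref{l1} to find a random translation whose effect is spread over many orthogonal directions.

\begin{lemma}\label{l3}
In the setting of Lemma \ref{l1}, let $R$ exceed a suitable absolute constant. There is a random variable $Y$ with finitely many values such that $\eta=\tau_Yb-\E\tau_Yb$ and $s^2=\E\|\eta\|^2$ satisfy
$$\|\eta\|\le4\pi R\delta,\qquad s^2\ge\frac{\delta^2}{\log R},\qquad\E(\eta,z)^2\le\frac{10\log R}R\,s^2\|z\|^2\quad\text{for all vectors }z.$$
\end{lemma}

\begin{proof}
Let $V$ consist of the $2^R$ vectors $\tau_yb$, where $y$ runs through the subset sums of $y_1,\dots,y_R$. Their mutual distances lie in $(r,2Rr]$. For $\beta>0$ put
$$\Phi(\beta)=\max_z\sum_{v\in V}\exp(-\|v-z\|^2/\beta),$$
where $z$ runs through the vectors supported on the support of $b$. This function is nondecreasing, and
$$\Phi\big(r^2/(4R)\big)\le1+2^Re^{-R}\le2,\qquad\Phi(4R^2r^2)\ge2^R/e.$$
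The two arguments have ratio $16R^3$. By the pigeonhole principle, some $\beta\ge r^2/(2R)$ satisfies $\Phi(\beta)\ge e^D\Phi(\beta/2)$, where $D=R/(10\log R)$.

Let $z_0$ be a maximizer for this $\beta$, and let $\tau_Yb$ take the value $v\in V$ with probability proportional to $\exp(-\|v-z_0\|^2/\beta)$. The first order condition at the maximum says that $z_0=\E\tau_Yb$. In particular $\|\eta\|\le2Rr$. The second order condition says that $\E(\eta,z)^2\le\beta\|z\|^2/2$. Finally, by Jensen's inequality,
$$e^{-D}\ge\Phi(\beta/2)/\Phi(\beta)\ge\E\exp(-\|\eta\|^2/\beta)\ge\exp(-s^2/\beta).$$
Thus $s^2\ge D\beta$, and the assertions follow.
\end{proof}

From now on $(n_k)$ satisfies $\mathbf S^*$ and $\mathbf A_{16}$, and implied constants may depend on the sequence.

\begin{lemma}\label{l4}
Let $L$ be sufficiently large. Let $S=\sum_{k>L}g_k(n_kx)$ be a finite sum, where the $g_k$ are real trigonometric polynomials of mean zero and degree at most $L^5$ with
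$$\sum_k\|g_k\|^2=1,\qquad\max_k\|g_k\|\le e^{-L}.$$
Then $S$ can be coupled with a standard normal $Z$ so that $\PP(|S-Z|>L^{-1/30})\le L^{-3}$.
\end{lemma}

\begin{proof}
Apply $\mathbf A_{16}$ with $N=\lfloor L\rfloor$. A sum of at most $16$ terms $\pm jn_k$, with $1\le j\le L^5$ and $k>L$, can vanish only if the total coefficient of each $n_k$ vanishes. In particular these frequencies $jn_k$ are distinct, and $S=S_{b_0}$ for a unit vector $b_0$.

It also follows that a product of at most $16$ functions $S_\eta$ with $|\eta|\le2|b_0|$ has the same integral as if the $n_kx$ were independent and uniform modulo $1$. In that model each $S_\eta$ is a sum of independent terms bounded by $3L^{5/2}\|g_k\|$. So the joint cumulants of orders $3$ to $16$ are $O(L^8e^{-L})$. Consequently, for $m\le16$ and $|\eta^{(i)}|\le2|b_0|$,
\begin{equation}\label{wick}
\int_0^1\prod_{i=1}^mS_{\eta^{(i)}}\,dx=\E\prod_{i=1}^m(\eta^{(i)},\Gamma)+O(e^{-L/2}),
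\end{equation}
where $\Gamma$ is a standard Gaussian vector for our real inner product.

By $\mathbf S^*$ with radius $L^{-15}$, the support of $b_0$ is as required in Lemma \ref{l1}, with $\delta=L^{-10}$ and $\log(1/c)=(15\log L)^K$. Take $R=\lfloor L^{0.96}\rfloor$, so that $(c/(9R))^{8R}>e^{-L}$. Then Lemma \ref{l3} applies to $b/\|b\|$ whenever $|b|\le|b_0|$ and $\|b\|\ge L^{-2}$.

Starting from $b_0$, and as long as $\|b_t\|\ge L^{-2}$, let $Y_t$ be the variable given by Lemma \ref{l3} for $b_t/\|b_t\|$, and put
$$b_{t+1}=\E\tau_{Y_t}b_t,\qquad\eta_t=\tau_{Y_t}b_t-b_{t+1},\qquad s_t^2=\E\|\eta_t\|^2=\|b_t\|^2-\|b_{t+1}\|^2 .$$
The vectors $b_t$ are deterministic. We have $|b_{t+1}|\le|b_t|$, $|\eta_t|\le2|b_0|$, and
\begin{equation}\label{step}
\|\eta_t\|\le L^{-9},\qquad s_t\ge L^{-13},\qquad\E(\eta_t,z)^2\le L^{-0.95}s_t^2\|z\|^2 .
\end{equation}
Hence there is a first index $T$ with $\|b_T\|<L^{-2}$, and $1-L^{-4}\le\sum_{t<T}s_t^2\le1$.

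Take $X,Y_0,\dots,Y_{T-1}$ independent, with $X$ uniform modulo $1$. Put $X_T=X$ and $X_t=X_{t+1}+Y_t$. Each $X_t$ is uniform, so $S$ has the law of
\begin{equation}\label{mart}
S_{b_0}(X_0)=S_{b_T}(X)+\sum_{t<T}\zeta_t,\qquad\zeta_t=S_{b_t}(X_t)-S_{b_{t+1}}(X_{t+1})=S_{\eta_t}(X_{t+1}).
\end{equation}
The vector $\eta_t$ has mean zero and is independent of $\mathcal F_{t+1}=\sigma(X,Y_{t+1},\dots,Y_{T-1})$. Thus $\zeta_{T-1},\dots,\zeta_0$, in this order, are martingale differences.

Let $V_t=\E(\zeta_t^2\mid\mathcal F_{t+1})$, and let $\lambda_i$ be the eigenvalues of the covariance operator of $\eta_t$. By (\ref{wick}),
$$\E(V_t-s_t^2)^8=\E\Big(\sum_i\lambda_i(Z_i^2-1)\Big)^8+O(e^{-L/2})\ll\Big(\sum_i\lambda_i^2\Big)^4+e^{-L/2},$$
where the $Z_i$ are independent standard normal variables. By (\ref{step}), $\sum\lambda_i^2\le L^{-0.95}s_t^4$. Using (\ref{wick}) and (\ref{step}) also for the fourth moment, we obtain
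\begin{equation}\label{var}
\|V_t-s_t^2\|_8\ll L^{-0.475}s_t^2,\qquad\E\zeta_t^4\ll L^{-18}s_t^2 .
\end{equation}
By Jensen's inequality, the first bound also holds for $V_t'=\E(\zeta_t^2\mid\zeta_{t+1},\dots,\zeta_{T-1})$.

We now use the Skorokhod representation of martingales \cite[Theorem A.1]{HH}. On a suitable probability space, $\sum\zeta_t=W(\rho)$, where $W$ is a Brownian motion and $\rho=\sum\rho_t$. The $\rho_t$ are nonnegative, the $\rho_t-V_t'$ are martingale differences, and $\E\rho_t^2\ll\E\zeta_t^4$. From (\ref{var}),
$$\Big\|\sum_tV_t'-1\Big\|_8\ll L^{-0.475},\qquad\E\Big(\rho-\sum_tV_t'\Big)^2\ll L^{-18}.$$
Hence $\PP(|\rho-1|>L^{-0.09})\ll L^{-3.08}$. The probability that $|W(u)-W(1)|>L^{-0.04}$ for some $u$ with $|u-1|\le L^{-0.09}$ is $O(\exp(-L^{0.01}/2))$. Also $\PP(|S_{b_T}(X)|>L^{-0.04})\le L^{-3.92}$. Gluing the two couplings along $\sum\zeta_t$ and taking $Z=W(1)$ in (\ref{mart}) proves the lemma.
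\end{proof}

Fix a permutation $\sigma$. For $g$ as in (\ref f), let $g^L$ be its Fourier partial sum of order $\lfloor L^5\rfloor$. For a finite set $I\subset\mathbb N$ put
$$U_I(g)=\sum_{k\in I}g(n_{\sigma(k)}x),\qquad T_I(g)=\sum_{k\in I,\ \sigma(k)>L}g^L(n_{\sigma(k)}x).$$
The Fourier coefficients of $g$ are $O(1/|j|)$, and its Fourier partial sums are uniformly bounded, with constants depending only on $\operatorname{Var}g$. If $k<l$ and $n_k/n_l=a/a'$ in lowest terms, the covariance of $(g-g^L)(n_kx)$ and $(g-g^L)(n_lx)$ is therefore $O(1/(aa'))$. By $\mathbf A_{16}$ this is $O(l^{-16})$, which is summable over $k<l$. Hence
\begin{equation}\label{rem}
\|U_I(g)-T_I(g)\|^2\ll|I|L^{-5}+L^2 .
\end{equation}
The summands of $T_I(g)$ are orthogonal. If $|I|\ge e^{3L}$ and $g^L\ne0$, then Lemma \ref{l4} applies to $T_I(g)/\|T_I(g)\|$.

We may assume $\|f\|=1$. Taking $I=[1,N]$ and $L=\frac14\log N$, we obtain the CLT from Lemma \ref{l4} and (\ref{rem}). For the LIL we need a fluctuation bound. For an interval $J\subset[0,1)$, let $\chi_J$ be $\mathbf 1_J-|J|$, extended with period $1$. Put $\psi(N)=\sqrt{N\log\log N}$.

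\begin{lemma}\label{l5}
For almost every $x$, the following holds for all large $N=2^q$. If $0\le i,j\le q/2$, if $I\subset(0,N]$ is a dyadic interval of length $2^{-i}N$, and if $J\subset[0,1)$ is a dyadic interval of length $2^{-j}$, then
$$|U_I(\chi_J)|\le5\cdot2^{-(i+j)/16}\psi(N).$$
\end{lemma}

\begin{proof}
Put $L=\frac14\log N$, $\ell=i+j$ and $z=2^{-\ell/16}\psi(N)$. For given $\ell$ there are at most $(\ell+1)2^\ell$ pairs $(I,J)$.

Suppose first that $2^\ell\le L^{3/2}$. Then $|I|\ge e^{3L}$ and $\|T_I(\chi_J)\|^2\le2^{-\ell}N$. Lemma \ref{l4} gives
$$\PP(|T_I(\chi_J)|>4z)\le\PP\big(|Z|>4\sqrt{\log\log N}-1\big)+L^{-3}\ll L^{-3}.$$
By (\ref{rem}), $\PP(|U_I(\chi_J)-T_I(\chi_J)|>z)\ll L^{-3}$ as well. The total failure probability for these pairs is $O(L^{-3/2}\log L)$.

Now let $2^\ell>L^{3/2}$. The terms with $\sigma(k)\le N^{1/4}$ contribute at most $N^{1/4}\le z$. In the other terms, split $\chi_J$ into its Fourier partial sum of order $N^3$ and a remainder. By $\mathbf A_{16}$, the sum of the first parts has the fourth moment of a sum of bounded independent variables with total variance at most $2^{-\ell}N$. Since $\ell\le q$, this moment is $O((2^{-\ell}N)^2)$.

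Each remainder has fourth moment $O(N^{-3})$. By Minkowski's inequality, their sum has fourth moment $O(|I|^4N^{-3})$, which is also $O((2^{-\ell}N)^2)$ because $j\le q/2$. By Markov's inequality, each pair fails with probability $O(2^{-7\ell/4})$. The total for these pairs is $O(L^{-9/8}\log L)$.

Since $L\asymp q$, the Borel--Cantelli lemma completes the proof.
\end{proof}

\emph{Upper bound in the LIL.} For $N=2^q$ and $u,v\in[0,1]$, put $F(u,v)=U_{(0,uN]}(\chi_{[0,v)})$. Fix an integer $\nu\ge1$, and let $u',v'$ be $u,v$ rounded down to multiples of $2^{-\nu}$. Almost everywhere, for all large $q$,
\begin{equation}\label{osc}
\sup_{u,v}|F(u,v)-F(u',v')|\le C2^{-\nu/16}\psi(N),
\end{equation}
with an absolute constant $C$. Indeed, if $u,v$ are multiples of $2^{-\lfloor q/2\rfloor}$, the difference is a sum of terms from Lemma \ref{l5}, at most one for each pair $(i,j)$, all with $\max(i,j)>\nu$. Passing to arbitrary $u$ costs $O(\sqrt N)$. By monotonicity of the indicator in $v$, passing to arbitrary $v$ costs $O(\sqrt N)$ plus one further term for each $i$, with $j=\lfloor q/2\rfloor$.

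Let $N/2<M\le N$, and write $M=uN$ and $M'=u'N$. By Koksma's inequality \cite[Chapter 2, Theorem 5.1]{KN} and (\ref{osc}),
$$|U_{(M',M]}(f)|\le\operatorname{Var}f\cdot\sup_v|F(u,v)-F(u',v)|\le2C\operatorname{Var}f\cdot2^{-\nu/16}\psi(N).$$
For each $q$ there are at most $2^\nu$ values of $M'$, and all are at least $N/2$. For each of them, Lemma \ref{l4} and (\ref{rem}) with $L=\frac14\log N$ give, for $0<\eps<1$,
$$\PP\big(|U_{(0,M']}(f)|>(1+2\eps)\sqrt2\,\psi(M')\big)\ll q^{-1-\eps}.$$
Apply the Borel--Cantelli lemma, and let $\nu\to\infty$ and $\eps\to0$. We obtain
\begin{equation}\label{upper}
\limsup_{M\to\infty}\frac{|U_{(0,M]}(f)|}{\sqrt2\,\psi(M)}\le1\quad\text{a.e.}
\end{equation}

\emph{Lower bound in the LIL.} Fix an integer $\Lambda\ge2$ and $0<\eps<1$, and put $I_j=(\Lambda^{j-1},\Lambda^j]$. For large $m$, let
$$L=\tfrac14m\log\Lambda,\qquad y=(1-\eps)\sqrt{2\log m}.$$
For $m<j\le2m$ define
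$$G_j=\frac{T_{I_j}(f)}{\|T_{I_j}(f)\|},\qquad W_j=\exp(yG_j-y^2/2)\,\mathbf 1\{|G_j-y|\le\sqrt y\}.$$
Then $W_j\le m^{1-\eps}$ for large $m$, and $yL^{-1/30}\to0$. Lemma \ref{l4} applies to $G_j$, and also to $(G_i+G_j)/\sqrt2$ for $i\ne j$. Under the weight $e^{yZ-y^2/2}$, the variable $Z$ is normal with mean $y$ and variance $1$. Thus, uniformly in $i\ne j$,
$$\E W_j=1+o(1)+O(mL^{-3}),\qquad\E W_iW_j\le(1+o(1))\,\E e^{\sqrt2yZ-y^2}+m^2L^{-3}=1+o(1).$$
Also $\E W_j^2\ll m^{1-\eps}$. By Cauchy--Schwarz,
$$\PP\Big(\sum_jW_j>0\Big)\ge\frac{(\E\sum_jW_j)^2}{\E(\sum_jW_j)^2}\to1 .$$
By (\ref{rem}), with probability $1-O(mL^{-5})$ we have $|U_{I_j}(f)-T_{I_j}(f)|\le\Lambda^{j/2}$ for all these $j$. Since both probabilities tend to $1$, almost every $x$ belongs to both events for infinitely many $m$. As $\|T_{I_j}(f)\|^2\sim|I_j|$ and $\log\log\Lambda^j\sim\log m$, it follows that
$$\limsup_{j\to\infty}\frac{U_{I_j}(f)}{\sqrt2\,\psi(\Lambda^j)}\ge(1-\eps)\sqrt{1-1/\Lambda}\quad\text{a.e.}$$
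By (\ref{upper}), including the first $\Lambda^{j-1}$ terms changes the left side by at most $\Lambda^{-1/2}$. Letting $\Lambda\to\infty$ and $\eps\to0$ completes the proof of the LIL.

\medskip
\emph{The discrepancy.} We have $MD_M=\sup_J|U_{(0,M]}(\chi_J)|$. By (\ref{osc}), restricting the endpoints of $J$ to multiples of $2^{-\nu}$ changes this supremum by $O(2^{-\nu/16}\psi(M))$. To the finitely many remaining intervals we apply the LIL just proved, noting that $\|\chi_J\|\le1/2$, with equality for $J=[0,1/2)$. Letting $\nu\to\infty$ finishes the proof of Theorem \ref{t4}. \qed

\subsection{Proof of Theorem \ref{t5}}

(a) The residue of $n_k$ modulo $Q^j$ is at most $(q-1)(Q^j-1)/(Q-1)\le Q^j/900$. So $\mathbf S(1/900)$ holds with $\Theta=\{Q^{-j}:j\ge1\}$.

Since $Q>2(q-1)$, the value of $n_k+n_l$ determines the digitwise sums, and hence $m_k+m_l$. In the same way $n_k-n_l$ determines the digitwise differences, and hence $m_k-m_l$. Thus $(n_k)$ inherits property (i), and Theorem \ref{t2} applies. For the growth bound, write $Q=q^\alpha$ and use $\sum d_iq^{\alpha i}\le(\sum d_iq^i)^\alpha$ for the digits $d_i$.

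(b) For $n\in\mathcal Z$ and $i\ge5$ we have $\langle n2^{-ji^3}\rangle\le2^{-i}$ for all $j\ge1$. The set $\{2^{-ji^3}:j\ge1\}$ is $2^{-i^3-1}$-separating. So every sequence in $\mathcal Z$ satisfies $\mathbf S^*$ with $K=4$.

Among the first $m$ binary places, at most $\sum_{i\ge5}i\cdot2m/i^3\le m/2$ are required to vanish. Therefore $\mathcal Z$ has $\gg X^{1/2}$ elements up to $X$.

The set of values excluded at step $k$ increases with $k$, contains $n_1,\dots,n_{k-1}$, and has $O(k^{15}\cdot k^{16\cdot16})=O(k^{271})$ elements. Hence $(n_k)$ is increasing and $n_k=O(k^{542})$. Finally, a relation forbidden by $\mathbf A_{16}$, with largest index $k>N$, would make $n_k$ one of the values excluded at step $k$. So $\mathbf A_{16}$ holds. \qed

\end{document}
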